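\documentclass{amsart}
\usepackage{amssymb,amsmath,esint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Variation of the maximal function]{On the variation of the Hardy-Littlewood maximal function on manifolds and open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the centered Hardy-Littlewood maximal operator of every compact Riemannian manifold satisfies
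$$ \Var Mf \leq C \Var f $$
and is bounded on $W^{1,1}$. The same inequality holds for the local maximal operator of an arbitrary open set in $\R^n$, with $C$ depending only on $n$. This extends the gradient bound of Kinnunen and Lindqvist to $p=1$.
\end{abstract}
\maketitle

\section{Introduction and main results}

For a function $f$ on a Riemannian manifold $X$, the centered maximal function is
$$ Mf(x) = \sup_{r>0} \fint_{B(x,r)} |f|, $$
where $B(x,r)$ is the geodesic ball. If $f$ is given on an open set $\Omega$ and only balls contained in $\Omega$ are admitted, one gets the local maximal function $M_\Omega f$. For $X=\R^n$ and $p>1$, the boundedness of $M$ on $W^{1,p}$ is due to J.~Kinnunen \cite{Ki}, and that of $M_\Omega$ on $W^{1,p}(\Omega)$ to J.~Kinnunen and P.~Lindqvist \cite{KL}. Such results depend on the geometry of the balls: S.~Buckley \cite{Bu} showed that, for a doubling measure, the maximal function of a Lipschitz function may be discontinuous.

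P.~Haj\l asz and J.~Onninen \cite{HO} asked whether $\|\nabla Mf\|_1\le C\|\nabla f\|_1$ in $\R^n$. On the line, the non-centered operator was treated in \cite{Ta,AP}, and the centered one by O.~Kurka \cite{Ku}, whose result includes the local operator. J.~Weigt \cite{We} treated non-centered cubes in all dimensions. Recently, the question was answered positively by OpenAI \cite{OA} for $n=2$ and by Z.~Long \cite{Lo} for every $n\geq2$, also for convex bodies of class $C^{1,\theta}$. These higher-dimensional theorems concern the family of all translates and dilates of one set. This leaves the following problem.

\begin{question} \label{qu}
Does the endpoint gradient bound for centered balls hold on curved spaces? Does it hold for the local maximal operator of every open set?
\end{question}

We answer both parts by one theorem. Let $X$ be a complete connected Riemannian manifold without boundary, of dimension $n$. We assume that $X$ has \emph{bounded geometry}: the injectivity radius is positive, and the curvature tensor and each of its covariant derivatives are bounded. Every compact manifold is an example. For an open $\Omega\subset X$, a function $d:\Omega\to(0,\infty)$ is called \emph{admissible} if it is $1$-Lipschitz and $d(x)\le\dist(x,X\setminus\Omega)$. As in \cite{Ku}, we put
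$$ M_df(x)=\sup_{0<r<d(x)}\fint_{B(x,r)}|f|,\qquad x\in\Omega. $$
By $\Var_\Omega f=|Df|(\Omega)$ we mean the total mass of the distributional gradient.

\begin{theorem} \label{thm}
Let $X$ have bounded geometry and let $R<\infty$. There is a constant $C$, depending only on $X$ and $R$, with the following property. If $\Omega\subset X$ is open, $d\le R$ is admissible and $f\in L^1_{\rm loc}(\Omega)$ has finite variation, then $M_df\in L^1_{\rm loc}(\Omega)$ and
$$ \Var_\Omega M_df\le C\Var_\Omega f. $$
\end{theorem}

Nothing is assumed about the boundary of $\Omega$. The freedom in the choice of $d$ also gives weak differentiability.

\begin{corollary} \label{corsob}
If, moreover, $f\in W^{1,1}_{\rm loc}(\Omega)$, then $M_df\in W^{1,1}_{\rm loc}(\Omega)$ and $\|\nabla M_df\|_{L^1(\Omega)}\le C\|\nabla f\|_{L^1(\Omega)}$.
\end{corollary}

The two main cases of Question~\ref{qu} read as follows.

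\begin{corollary} \label{cormain}
{\rm (a)} If $X$ is compact, then $M$ is bounded on $BV(X)$ and on $W^{1,1}(X)$, and $\Var Mf\le C_X\Var f$.

{\rm (b)} If $\Omega\subsetneq\R^n$ is open, $f\in W^{1,1}_{\rm loc}(\Omega)$ and $\nabla f\in L^1(\Omega)$, then $M_\Omega f$ is weakly differentiable and
$$ \|\nabla M_\Omega f\|_{L^1(\Omega)}\le C_n\|\nabla f\|_{L^1(\Omega)}. $$
Likewise, $\Var_\Omega M_\Omega f\le C_n\Var_\Omega f$ for every $f$ of finite variation.
\end{corollary}

The bound on the radii cannot be dropped from Theorem~\ref{thm}, as the hyperbolic space shows (Remark~\ref{remhyp}). In $\R^n$, it is removed by scaling. We do not use the results of \cite{Ku,OA,Lo}, so we also obtain a short proof of their variation inequality for balls. Our constants are large, and we do not settle the hypothesis from \cite{Ku} that $C=1$ on the line (see \cite{CW} for its present state).

Several features of our argument appear in the Euclidean proofs \cite{OA,Lo}: one works with signed averages in dyadic bands of radii, weights cancellations of the gradient by a power of their scale, shows that the mass of a thin shell is usually concentrated, and joins the bands by means of a random history of directions. The main difference lies in the treatment of a single band. We use second differences of the maximal function, and these need neither symmetries of the balls nor moment identities.

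\medskip

Section~\ref{sec:prop} contains the estimate of second differences, and Section~\ref{sec:key} derives from it the key lemma on one band (Lemma~\ref{keylemma}). Section~\ref{sec:small} joins the bands. Section~\ref{sec:large} treats the radii comparable to $d$ and the radii which are too large for a chart. The theorem and the corollaries are proved in Sections~\ref{sec:thm} and \ref{sec:cor}.

\medskip

Here is an informal description of the proof. Suppose that $\nabla f$ lies in a cone around a direction $e$. Then the averages increase when the center moves in the direction $e$, even if the ball is slightly deformed on the way. Their maximum increases too, and its variation is found by integration by parts. The key lemma says that the decreasing part of the maximum is bounded \emph{linearly} by the failure of the cone condition, a failure at a fine scale being discounted. These failures are summable over all scales. It then remains to choose $e$ at each place and scale without changing it too often.

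\section{A property of averages over balls} \label{sec:prop}

For a real $g\in C_c^\infty$, we write
$$ u_g(x,r)=\fint_{B(x,r)}g,\qquad u_g(x,0)=g(x). $$
This function is Lipschitz for bounded $r$. Indeed, let $x$ and $r$ change by $h$. If $r\ge4h$, the ball changes by a set of volume $O(hr^{n-1})$, and $g$ oscillates by $O(r)$ on the two balls. If $r<4h$, both averages are $g(x)+O(h)$. We often use the fact that the gradients of two Lipschitz functions agree a.e.\ on the set where the functions agree.

In Sections~\ref{sec:prop}--\ref{sec:small}, we work on $\R^n$ with a smooth metric $\gamma$ such that
\begin{equation} \label{flat}
\|\gamma-I\|_{C^{10}(\R^n)}\le\eta,
\end{equation}
where $\eta=\eta(n)>0$ is small. This condition is preserved when $\gamma(x)$ is replaced by $\gamma(x_0+\ell x)$ with $\ell\le1$. Balls, distances and $u_g$ refer to $\gamma$, while gradients, scalar products and all other integrals are Euclidean. Constants depend only on $n$. For a unit vector $e$, put
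$$ \Psi_e(v)=(|v|-10\,e\cdot v)^+,\qquad v\in\R^n. $$
This function is sublinear and vanishes on a cone around $e$.

\begin{lemma} \label{lemavg}
Let $h\in C_c^\infty(\R^n)$, $\mu=|\nabla h|\,dy$ and $m(x,r)=\mu(B(x,r))$. For $\frac12\le r\le5$,
\begin{equation} \label{first}
|\nabla_{x,r}u_h|\le Cm,\qquad \partial_eu_h\ge c_0m-C\int_{B(x,r)}\Psi_e(\nabla h),
\end{equation}
where $c_0>0$ and $\partial_e$ acts on $x$. If $\Sigma\subset\R^n\times[\frac12,5]$ is a segment and $Y_\Sigma$ is the set of points lying in some but not all of the balls $B(x,r)$, $(x,r)\in\Sigma$, then
\begin{equation} \label{second}
\operatorname*{osc}_\Sigma\nabla_{x,r}u_h\le C\mu(Y_\Sigma)+C|\Sigma|\sup_\Sigma m.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi(x,v)=\exp_x(\gamma(x)^{-1/2}v)$. By the geodesic equation, $\Phi(x,v)-x-v$ is $O(\eta)$ in $C^4$ for $|v|\le10$. So $\Phi(x,\cdot)$ is a diffeomorphism there, and
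$$ u_h(x,r)=\int_{|z|<1}h(\Phi(x,rz))\,J(x,r,z)\,dz, $$
where $\int J\,dz=1$ and $J$ differs from a constant by $O(\eta)$ in $C^2$. Hence
$$ \nabla_{x,r}u_h=\int\nabla h(\Phi)\cdot\nabla_{x,r}[\Phi(x,rz)]\,J\,dz+\int h(\Phi)\,\nabla_{x,r}J\,dz. $$
The derivatives of $J$ in $(x,r)$ have integral zero. By the Poincar\'e inequality on the unit ball, the second term is $O(\eta m)$ and its gradient is $O(m)$. In particular, $\partial_eu_h=\int e\cdot\nabla h(\Phi)J\,dz+O(\eta m)$. Since $10\,e\cdot v\ge|v|-\Psi_e(v)$ and $\eta$ is small, \eqref{first} follows. The first term can be written as $\int_{B(x,r)}W(x,r,y)\nabla h(y)\,dy$, where $W$ and $\nabla_{x,r}W$ are bounded. This gives \eqref{second}.
\end{proof}

The next lemma says that curves passing through a short vertical segment usually have almost the same slope. Only the mass \emph{below} the segment has to be bounded. The function $H_\tau$ in the proof is a variant of the distance to a measure from \cite{CCM}, where its semiconcavity was observed.

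\begin{lemma} \label{lemconc}
Let $\mu$ be a finite measure on a space $Y$, and let $\varrho_y\in C^2(\R)$ depend measurably on $y\in Y$, with $|\varrho_y'|,|\varrho_y''|\le L$. Let $0<\eps\le T$ and $w,\theta>0$. Let $Z$ be the set of $t$ for which there are $r,c\in\R$ such that $\mu\{y:\varrho_y(t)<r-w\}\le T$ and both sets
$$ \{y:|\varrho_y(t)-r|\le w,\ \varrho_y'(t)\le c\},\qquad \{y:|\varrho_y(t)-r|\le w,\ \varrho_y'(t)\ge c+\theta\} $$
have measure at least $\eps$. Then, for every interval $I$, the outer measure of $Z\cap I$ is at most $100L(|I|+2)T^2w/(\eps\theta)^2$.
\end{lemma}

\begin{proof}
For $0\le\tau\le\mu(Y)$, put
$$ H_\tau(t)=\inf\Big\{\int\varrho_y(t)\phi(y)\,d\mu:\ 0\le\phi\le1,\ \int\phi\,d\mu=\tau\Big\}. $$
(We may assume that $\varrho_y(0)$ is bounded, as it is in our application. The general case follows by exhaustion of $Y$ with a slightly smaller $\eps$.) The function $H_\tau$ is $L\tau$-Lipschitz and $H_\tau(t)-L\tau t^2/2$ is concave. With $b=5w/\theta$, we therefore have
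$$ G_\tau(t):=2H_\tau(t)-H_\tau(t+b)-H_\tau(t-b)+L\tau b^2\ge0,\qquad \int_IG_\tau\le L\tau b^2(|I|+2). $$
Let $t\in Z$, $Y_0=\{y:\varrho_y(t)<r-w\}$ and $\tau=\mu(Y_0)+\sigma$ with $0\le\sigma\le\eps$. Clearly,
$$ H_\tau(t)\ge\int_{Y_0}\varrho_y(t)\,d\mu+\sigma(r-w). $$
To estimate $H_\tau(t+b)$, we take $Y_0$ together with mass $\sigma$ from the first set in the statement. For $H_\tau(t-b)$, we use the second set. Taylor's formula gives
$$ H_\tau(t+b)+H_\tau(t-b)\le2\int_{Y_0}\varrho_y(t)\,d\mu+\sigma(2r+2w-b\theta)+L\tau b^2. $$
Thus $G_\tau(t)\ge\sigma w$. The integral of $G_\tau(t)$ over $0\le\tau\le\min\{2T,\mu(Y)\}$ is then at least $\eps^2w/2$, and Chebyshev's inequality finishes the proof.
\end{proof}

\begin{lemma} \label{lemsecond}
Let $h\in C_c^\infty(\R^n)$, $x_0\in\R^n$ and $E>0$ satisfy $\int_{B(x_0+te,5)}\Psi_e(\nabla h)\le E$ for $|t|\le n+3$. For $1\le\lambda\le2$, put
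$$ F(t)=\max_{\lambda\le r\le2\lambda}u_h(x_0+te,r), $$
$$ \Gamma_s(t)=\min\big\{(F(t)-F(t+s))^+,\ (2F(t)-F(t-s)-F(t+s))^+\big\}. $$
If $s>0$ is smaller than a dimensional constant, then
$$ \int_1^2\int_{-n-2}^{n+2}\Gamma_s(t)\,dt\,d\lambda\le CEs^{1+1/13}. $$
\end{lemma}

\begin{proof}
We write $u(t,r)$ and $m(t,r)$ for the values at $(x_0+te,r)$. After multiplying $h$ by a constant, we may assume that $E$ is a fixed number so small that \eqref{first} gives $\partial_tu\ge c_0m-1$. Then $F'\ge-1$ and $\Gamma_s\le s$. Let $\varrho_y(t)=\Theta(\dist(x_0+te,y))$, where $\Theta$ is smooth and non-decreasing, equals the identity on $[\frac12,5]$, and is constant on $[0,\frac14]$ and on $[6,\infty)$. These curves satisfy the assumption of Lemma~\ref{lemconc} with $L=L(n)$. Put
$$ \eps=s^{1/13},\qquad T=\frac1{c_0\eps},\qquad\theta=\eps^4,\qquad w=(2L+3)s. $$

I. We discard three sets of pairs $(t,\lambda)$, each of measure at most $C\eps$. They contribute at most $C\eps s$ to the integral.

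First, we discard the pairs where $F'(t)$ does not exist, or where $F(t+s)\le F(t)$ and $F'(t)+1>1/\eps$. In a closed interval of length $s$, let $t_0$ be the first point with $F(t_0+s)\le F(t_0)$. Since $\int_{t_0}^{t_0+s}(F'+1)\le s$ and $F'+1\geq0$, the discarded part of this interval has measure at most $\eps s$.

Second, we discard the pairs with $t\in Z$. By Lemma~\ref{lemconc}, their measure is at most $C\eps^{-12}s=C\eps$.

Third, we discard the pairs for which, with $r_*=\lambda$ or $r_*=2\lambda$,
$$ m(t,r_*-3w)\le T\quad\text{and}\quad m(t,r_*+3w)-m(t,r_*-3w)\ge\eps. $$
The function $\min\{m(t,\cdot),T+\eps\}$ is monotone and increases by at least $\eps$ across each such window. So, for fixed $t$, these $r_*$ form a set of measure at most $6w(T+\eps)/\eps\le C\eps$.

II. Let $(t,\lambda)$ be a remaining pair with $\Gamma_s(t)>0$, and let $F(t)=u(t,r)$, $r\in[\lambda,2\lambda]$. Then $F'(t)=\partial_tu(t,r)$, whence $m(t,r)\le T$. We find $r_1\in[r-2\eps^2s,r]$ and $|c|\le L$ such that the segment
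$$ \Sigma=\{(t+\tau,r_1+c\tau):|\tau|\le s\} $$
has all its radii in $[\lambda,2\lambda]$ and satisfies $\mu(Y_\Sigma)\le C\eps$. For $y\in Y_\Sigma$, the graph of $\varrho_y$ meets $\Sigma$. Hence $Y_\Sigma$ is always contained in the shell $Y_1=\{y:|\varrho_y(t)-r|\le w\}$.

(II.a) If $\mu(Y_1)<\eps$, we take $r_1=r$ and $c=0$.

(II.b) If $\mu(Y_1)\ge\eps$, then $\lambda+w<r<2\lambda-w$, as the third set was discarded. So the radii of $\Sigma$ will be allowed. Let $c$ be the least number with $\mu\{y\in Y_1:\varrho_y'(t)\le c\}\ge\eps$. Since $t\notin Z$,
$$ \mu\{y\in Y_1:|\varrho_y'(t)-c|>\theta\}\le2\eps. $$
Every other $y\in Y_\Sigma$ satisfies $|\varrho_y(t)-r_1|\le\theta s+Ls^2\le2\theta s$. For $r_1\in[r-2\eps^2s,r-\eps^2s]$, the set given by this inequality lies in $B(x_0+te,r)$. Its measure, averaged over these $r_1$, is at most $4\theta T/\eps^2=C\eps$. This gives the required $r_1$.

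III. We have $m\le T+C\eps$ on $\Sigma$. By \eqref{second}, the gradient of $u$ oscillates on $\Sigma$ by at most $C\eps+CsT\le C\eps$. Using also \eqref{first}, we obtain
$$ F(t-s)+F(t+s)\ge2u(t,r_1)-C\eps s\ge2F(t)-CT\eps^2s-C\eps s. $$
Thus $\Gamma_s(t)\le C\eps s$.
\end{proof}

\section{Key lemma} \label{sec:key}

Fix a real $g\in C_c^\infty(\R^n)$. Let $\D_k$ be the half-open cubes of side $2^{-k}$ in a translate of the dyadic grid, which will be chosen in the next section. For a cube $Q$ of side $\ell(Q)$, let $Q^*=(2n+21)Q$ and $v_Q=\int_Q\nabla g$. We fix $\alpha=\frac1{52}$.

\begin{definition}
For $Q\in\D_k$ and a sublinear function $\Psi\ge0$ on $\R^n$, put
$$ [\Psi]_Q=\sum_{j=0}^\infty2^{-\alpha j}\sum_{P\in\D_{k+j},\,P\subset Q^*}\Psi(v_P). $$
For $\Psi(v)=|v|$, this number is denoted by $w_Q$. For $1\le\lambda\le2$ and $k\ge1$, let $S_k(x)$ be the maximum and $O_k(x)$ the oscillation of $u_g(x,r)$ over $\lambda2^{-k}\le r\le\lambda2^{1-k}$.
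\end{definition}

\begin{lemma} \label{keylemma}
For $k\ge1$, $Q\in\D_k$ and every unit vector $e$,
$$ \int_1^2\!\int_Q(\partial_eS_k)^-\,dx\,d\lambda\le C[\Psi_e]_Q,\qquad \int_1^2\!\int_Q\big(|\nabla S_k|+2^kO_k\big)\,dx\,d\lambda\le Cw_Q. $$
\end{lemma}

By scaling, we may assume in the proof that $Q$ is a unit cube and that the radii lie in $[\lambda,2\lambda]$. Fix $x_0\in Q$. The Euclidean ball $B_0$ with center $x_0$ and radius $n+9$ contains $B(x_0+te,5)$ for $|t|\le n+3$.

\begin{claim} \label{clmoll}
Let $\psi\ge0$ be Lipschitz and supported in the Euclidean unit ball. Let $0<\delta\le1$ and $V(y)=\int\psi(z)\nabla g(y+\delta z)\,dz$. Then $\int_{B_0}\Psi(V)\le C_\psi\delta^{-\alpha}[\Psi]_Q$.
\end{claim}

\begin{proof}
Put $W=\delta^{-n}\psi((\cdot-y)/\delta)$ and consider the dyadic cubes $P$ with $\ell(P)\le\delta$. Let $c_P=\inf_PW$ for the largest of them. For the others, let $c_P=\inf_PW-\inf_{P'}W$, where $P'$ is the parent. Then $W=\sum c_P1_P$ and $0\le c_P\le C_\psi\delta^{-n}\ell(P)/\delta$. Moreover, $c_P=0$ unless all points of $P$ are within Euclidean distance $\delta$ of $y$. By sublinearity, $\Psi(V(y))\le\sum c_P\Psi(v_P)$. Integrate in $y$ and use $\ell(P)/\delta\le(\ell(P)/\delta)^\alpha$.
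\end{proof}

\begin{proof}[Proof of Lemma~\ref{keylemma}]
Fix a smooth $\psi$ as in the claim with integral $1$. Put $g_\delta(y)=\int\psi(z)g(y+\delta z)\,dz$, $u_\delta=u_{g_\delta}$ and $A=[\Psi_e]_Q$. Let $F$ and $F_\delta$ be the functions from Lemma~\ref{lemsecond} belonging to $g$ and $g_\delta$.

I. We compare $F$ with shifts of $F_\delta$. Let $V_i^\pm$ be the function $V$ for the kernel $(1\pm z_i)\psi(z)$. Then $V_i^++V_i^-=2\nabla g_\delta$, and $\partial_\delta g_\delta$ is the sum over $i$ of the $i$-th coordinates of $\frac12(V_i^+-V_i^-)$. Since $|v|\le10\,e\cdot v+\Psi_e(v)$,
$$ |\partial_\delta g_\delta|\le10n|\nabla g_\delta|+\sum_{i,\pm}\Psi_e(V_i^\pm). $$
By Claim~\ref{clmoll} and \eqref{first}, there is a constant $C_1$ such that
$$ |\partial_\delta u_\delta|\le C_1\partial_eu_\delta+CA\delta^{-\alpha} $$
at the points $(x_0+te,r)$ with $|t|\le n+3$ and $1\le r\le4$. We integrate along the lines $\delta\mapsto(\delta,x\pm C_1\delta e)$ and take the maximum over $r$. For $|t|\le n+2$ and small $\delta$, this gives
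\begin{equation} \label{sandwich}
F_\delta(t-C_1\delta)-CA\delta^{1-\alpha}\le F(t)\le F_\delta(t+C_1\delta)+CA\delta^{1-\alpha}.
\end{equation}

II. We measure the decrease of $F$ at step $s$ by
$$ \mathcal B(a,s)=\frac1s\int_1^2\int_{-a}^a(F(t)-F(t+s))^+\,dt\,d\lambda. $$
Let $a\le n+1$ and $s\le s_0$, where $s_0$ is a small constant. Put $\delta=s^2$, $t'=t+C_1\delta$ and $s'=s-2C_1\delta$. With $\Gamma$ formed from $F_\delta$, \eqref{sandwich} gives
\begin{align*}
(F(t)-F(t+s))^+&\le(F_\delta(t')-F_\delta(t'+s'))^++CA\delta^{1-\alpha}\\
&\le\tfrac12(F_\delta(t'-s')-F_\delta(t'+s'))^++\Gamma_{s'}(t')+CA\delta^{1-\alpha}\\
&\le\tfrac12(F(t'')-F(t''+s''))^++\Gamma_{s'}(t')+CA\delta^{1-\alpha},
\end{align*}
where $t''=t-s+4C_1\delta$ and $s''=2s-6C_1\delta\in[\frac32s,2s]$. By Claim~\ref{clmoll}, Lemma~\ref{lemsecond} applies to $g_\delta$ with any $E>CAs^{-2\alpha}$. As $\frac1{13}-2\alpha=\frac1{26}$, we get
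$$ \mathcal B(a,s)\le\mathcal B(a+s,s'')+CAs^{1/26}. $$
We start with $a=n$ and an arbitrarily small $s$, and iterate until the step exceeds $s_0$. The steps grow geometrically. So $a$ increases by at most $3s_0\le1$, and the errors add up to at most $CA$. At the last step, $\mathcal B\le CA$ by \eqref{sandwich} with $\delta=s_0^2$ and by $F_\delta'\ge-CA\delta^{-\alpha}$. Fatou's lemma now yields
$$ \int_1^2\int_{-n}^n(F')^-\,dt\,d\lambda\le CA. $$
Integration over the lines parallel to $e$ which meet $Q$ proves the first inequality.

III. As $\Psi_e(v)\le11|v|$, the bound for $|\nabla S_k|$ follows by taking for $e$ the coordinate vectors and their negatives. Finally, Claim~\ref{clmoll} with $\Psi=|\cdot|$ and \eqref{first} give $|\partial_\delta u_\delta(x_0,r)|\le C\delta^{-\alpha}w_Q$ and $|\partial_ru_1(x_0,r)|\le Cw_Q$. So the oscillation of $u_g(x_0,\cdot)$ on $[1,4]$ is at most $Cw_Q$.
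\end{proof}

\section{Dealing with small radii} \label{sec:small}

\begin{proposition} \label{propsmall}
Assume \eqref{flat}. For a real $g\in C_c^\infty(\R^n)$, the functions $N^\lambda(x)=\max_{0\le r\le\lambda}u_g(x,r)$ satisfy
$$ \int_1^2\|\nabla N^\lambda\|_1\,d\lambda\le C\|\nabla g\|_1. $$
\end{proposition}

The proof takes the whole section. We normalize $\|\nabla g\|_1=1$. Fix an integer $l=l(n)$ and assign to each $Q\in\D_k$ a cube $\widehat Q$ of side $2^l\ell(Q)$, in a fixed position relative to $Q$. We require that $\widehat Q$ is a union of cubes from $\D_k$ and contains $P^*$ for all $P\in\D_k$ with $P\subset3Q$. Let $\nu_Q$ be a unit vector with $\nu_Q\cdot v_{\widehat Q}=|v_{\widehat Q}|$, and put
$$ b_Q=\sum_{j=0}^\infty2^{-\alpha j}\sum_{P\in\D_{k+j},\,P\subset\widehat Q}(|v_P|-\nu_Q\cdot v_P). $$

\begin{claim} \label{clgrid}
The grid can be chosen so that $\sum_{k\ge1}\sum_{Q\in\D_k}b_Q\le C$.
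\end{claim}

\begin{proof}
The numbers $W_k=\int|2^{kn}v_{x+[0,2^{-k})^n}|\,dx$, $k\in\mathbb Z$, are non-decreasing in $k$ and lie in $[0,1]$. The inner sum in $b_Q$ equals $\sum_P|v_P|-|v_{\widehat Q}|$. Sum it over $Q\in\D_k$ and average over the translations of the grid by vectors from $[0,1)^n$. The result is $2^{ln}(W_{k+j}-W_{k-l})$. Its sum over $k$ is at most $2^{ln}(j+l)$, which is summable against $2^{-\alpha j}$.
\end{proof}

Let $(\varphi_Q)_{Q\in\D_k}$ be a smooth partition of unity with $\varphi_Q$ supported in $3Q$ and $|\nabla\varphi_Q|\le C2^k$. Put $\nu_k=\sum_{Q\in\D_k}\varphi_Q\nu_Q$. We will use the inequality
\begin{equation} \label{angle}
|v|-\nu\cdot v\ge\tfrac12|v|\,\big|v/|v|-\nu\big|^2,\qquad v\neq0,\ |\nu|\le1.
\end{equation}

Fix a unit vector $e$ and an integer $K\geq1$. We now define a rule for switching the direction $e$ on and off. Let $p,q:\R\to[0,1]$ be squares of fixed smooth functions such that
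$$ q=1\text{ on }(-\infty,0.2],\quad q=0\text{ on }[0.3,\infty),\quad p=0\text{ on }(-\infty,0.5],\quad p=1\text{ on }[0.6,\infty). $$
Put $p_k=p(e\cdot\nu_k)$, $q_k=q(e\cdot\nu_k)$, $\chi_0=0$ and, for $1\le k\le K$,
$$ \pi_{k,k}=p_k(1-\chi_{k-1}),\qquad\pi_{i,k}=(1-q_k)\pi_{i,k-1}\quad(i<k),\qquad\chi_k=\sum_{i=1}^k\pi_{i,k}. $$
Thus $\chi_k\in[0,1]$ is the probability that $e$ is on at time $k$, and $\pi_{i,k}$ is the probability that it was switched on at time $i$ and has stayed on. Put
$$ t_k=|\chi_k-\chi_{k-1}|=p_k(1-\chi_{k-1})+q_k\chi_{k-1},\qquad L_k=|\nabla\chi_k|+\sum_{i=1}^k|\nabla\pi_{i,k}|. $$

\begin{claim} \label{clswitch}
We have $\sum_{k=1}^K\sum_{Q\in\D_k}w_Q\sup_Q(t_k+2^{-k}L_k)\le C$.
\end{claim}

\begin{proof}
For $P\in\D_k$, let $x_P$ be the center, $P'$ the parent, and $\xi_P$ a unit vector with $v_P=|v_P|\xi_P$. Put $L_0=0$ and
$$ \tau_P=\sup_{P^*}t_k,\qquad\beta_P=2^{-k}\sup_{P^*}L_k,\qquad\omega_P=\max\{|\nu_Q-\xi_P|:Q\in\D_k,\ 3Q\cap P^*\ne\emptyset\}. $$
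On $P^*$, we have $|\nu_k-\xi_P|\le\omega_P$ and $|\nabla\nu_k|\le C2^k\omega_P$. We write $\langle a_P\rangle=\sum_{k=1}^K\sum_{P\in\D_k}|v_P|a_P$, which is a finite sum. The cubes $Q$ in the definition of $\omega_P$ satisfy $P\subset\widehat Q$. So $\langle\omega_P^2\rangle\le C$ by \eqref{angle} and Claim~\ref{clgrid}.

I. The vector $(1-\chi_k,\pi_{1,k},\dots,\pi_{k,k})$ is obtained from the previous one by a stochastic matrix. Differentiating, we get
$$ L_k\le L_{k-1}+2|\nabla p_k|(1-\chi_{k-1})+2|\nabla q_k|\chi_{k-1}\le L_{k-1}+C|\nabla\nu_k|\sqrt{t_k}, $$
because $|p'|\le C\sqrt p$ and $|q'|\le C\sqrt q$. As $P^*\subset(P')^*$,
$$ \beta_P\le\tfrac12\beta_{P'}+C\omega_P\sqrt{\tau_P}. $$
In particular, $\beta_P\le C$. The non-negative numbers
$$ \Delta_Q=\sum_{P:\,P'=Q}|v_P|-|v_Q| $$
telescope, and their sum is at most $1$. Hence $\langle\beta_{P'}\rangle\le\langle\beta_P\rangle+C$. By the Cauchy-Schwarz inequality,
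\begin{equation} \label{beta}
\langle\beta_P\rangle+\langle\beta_{P'}\rangle\le C+C\langle\tau_P\rangle^{1/2}.
\end{equation}

II. On $P^*$, we have $p_k\le2p_k(x_P)+C\omega_P^2$, the same holds for $q_k$, and $\chi_{k-1}$ oscillates by at most $C\beta_{P'}$. Therefore
$$ \tau_P\le2t_k(x_P)+C\omega_P^2+C\beta_{P'}. $$
The difference $\chi_k-\chi_{k-1}$ can be positive only where $e\cdot\nu_k\ge0.5$, and negative only where $e\cdot\nu_k\le0.3$. Thus $t_k\le10(\chi_k-\chi_{k-1})(e\cdot\nu_k-0.4)$. At $x_P$, we replace $\nu_k$ by $\xi_P$ at the cost of $10\omega_Pt_k\le\frac12t_k+50\omega_P^2$. We also replace $\chi_{k-1}(x_P)$ by $\chi_{k-1}(x_{P'})$ at the cost of $C\beta_{P'}$. With $c_P=\chi_k(x_P)$ and $z_P=e\cdot v_P-0.4|v_P|$, it follows that
$$ \langle\tau_P\rangle\le40\sum_{k=1}^K\sum_{P\in\D_k}(c_P-c_{P'})z_P+C+C\langle\beta_{P'}\rangle. $$
Since $v_P$ is additive in $P$, summation by parts turns the double sum into
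$$ \sum_{P\in\D_K}c_Pz_P+0.4\sum_{k=1}^{K-1}\sum_{Q\in\D_k}c_Q\Delta_Q\le2. $$
Together with \eqref{beta}, this proves $\langle\tau_P+\beta_P\rangle\le C$.

III. By additivity again, $w_Q\le b_Q+C|v_{Q^*}|\le b_Q+C\sum|v_P|$, where $P$ runs over the cubes of $\D_k$ in $Q^*$. For these cubes, $Q\subset P^*$. The claim follows from part II, Claim~\ref{clgrid} and the boundedness of $t_k+2^{-k}L_k$.
\end{proof}

Put $N_{i,k}=\max\{S_i,\dots,S_k\}$ and $N=N_{1,K}$. Let $\iota(x)$ be the least index with $S_{\iota(x)}(x)=N(x)$.

\begin{claim} \label{clparts}
For every $\lambda$,
$$ \int\chi_\iota\,|\partial_eN|\le\sum_{k=1}^K\int\big(t_k|\nabla S_k|+L_kO_k+2\chi_k(\partial_eS_k)^-\big). $$
\end{claim}

\begin{proof}
Let $\pi_{i,K+1}=0$ and $\sigma_{i,k}=\pi_{i,k}-\pi_{i,k+1}\ge0$. For fixed $j$, the sum of $\sigma_{i,k}$ over the pairs with $i\le j\le k$ equals $\chi_j$. Almost everywhere, $\partial_eN_{i,k}$ equals $\partial_eS_j$ for some $j\in[i,k]$, and it equals $\partial_eN$ if $i\le\iota\le k$. Therefore
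$$ \chi_\iota|\partial_eN|\le\sum_{i\le k}\sigma_{i,k}|\partial_eN_{i,k}|\le\sum_{i\le k}\sigma_{i,k}\,\partial_eN_{i,k}+2\sum_j\chi_j(\partial_eS_j)^-. $$
Moreover,
$$ \sum_{i\le k}\sigma_{i,k}\,\partial_eN_{i,k}=\sum_k\pi_{k,k}\,\partial_eS_k+\sum_{i<k}\pi_{i,k}\,\partial_e(N_{i,k}-N_{i,k-1}). $$
We have $\pi_{k,k}\le t_k$. Consecutive bands have a common radius, so $0\le N_{i,k}-N_{i,k-1}\le O_k$. These differences are Lipschitz and compactly supported, and it remains to integrate the last sum by parts.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propsmall}]
For $Q\in\D_k$, let $a_Q$ be the sum of $b_P$ over $P\in\D_k$ with $P\subset3Q$. Then $\sum a_Q\le C$. For $x\in Q$, the vector $\nu_k(x)$ is a convex combination of the corresponding $\nu_P$. So
\begin{equation} \label{defect}
[\Psi]_Q\le a_Q\quad\text{for }\Psi(v)=|v|-\nu_k(x)\cdot v.
\end{equation}
If $\chi_k(x)>0$, then $e\cdot\nu_k(x)>0.2$, while $\Psi_e(v)>0$ implies $e\cdot v<0.1|v|$. By \eqref{angle}, $\Psi_e\le C\Psi$. Hence $[\Psi_e]_Q\le Ca_Q$ unless $\chi_k$ vanishes on $Q$. The weights do not depend on $\lambda$, so Lemma~\ref{keylemma} and Claims~\ref{clswitch} and \ref{clparts} give
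$$ \int_1^2\int\chi_\iota\,|\partial_eN|\,dx\,d\lambda\le C. $$

We sum this over a fixed finite set of directions $e$, dense enough in the unit sphere. Note that $\chi_k=1$ whenever $e\cdot\nu_k\ge0.6$. At the points where $|\nu_\iota|\ge0.8$, the sum of $|\partial_eN|$ over such $e$ controls $|\nabla N|$. Every other point lies in a cube $Q\in\D_k$, $k=\iota(x)$, for which \eqref{defect} gives $w_Q\le5a_Q$. There we use $\nabla N=\nabla S_k$ and the second inequality of Lemma~\ref{keylemma}. Altogether, $\int_1^2\|\nabla N\|_1\,d\lambda\le C$.

As $K\to\infty$, the functions $N$ converge uniformly to $N^\lambda$. Lower semicontinuity of the variation and Fatou's lemma complete the proof.
\end{proof}

\section{Dealing with large radii} \label{sec:large}

We return to the manifold $X$. From now on, gradients and integrals are Riemannian, and constants depend on $X$ and $R$. In normal coordinates, the metric and its derivatives have bounds independent of the center \cite{Ei}. Hence we can fix $r_0\le R$, less than half of the injectivity radius, with the following property. On any ball of radius $20\ell\le 2r_0$, the metric in normal coordinates, rescaled by $1/\ell$, is so close to $I$ in $C^{10}$ that a cutoff gives a metric on $\R^n$ which satisfies \eqref{flat} and agrees with it on $\{|x|<10\}$. Balls of radius $r\le R$ have volume comparable to $r^n$. Put $\kappa=r_0/(2R)$.

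We use polar coordinates $y=\exp_x(\varrho\omega)$, $|\omega|=1$, with volume element $J(\varrho,\omega)\,d\varrho\,d\omega$, where $J=0$ beyond the cut locus.

\begin{lemma} \label{lemtrace}
Let $g$ be smooth and $0<r\le R$. Then
\begin{equation} \label{means}
|u_g(x,r)-u_g(x,\kappa r)|\le Cr^{-n}\int_{B(x,r)}(r-\varrho)|\nabla g|.
\end{equation}
For $r/2\le s\le r$ and a measurable function $0\le\phi(\omega)\le2$,
\begin{equation} \label{trace}
\int|g(\exp_xs\omega)-u_g(x,r)|\,\phi(\omega)J(s,\omega)\,d\omega\le C\int_{B(x,r)}\Big(\phi+\frac{r-\varrho}r\Big)|\nabla g|.
\end{equation}
\end{lemma}

\begin{proof}
By Bishop's comparison theorem, $J(s,\omega)\le Cr^{n-1}$ and $J(s,\omega)\le CJ(\varrho,\omega)$ for $\kappa r/2\le\varrho\le s\le r$. Let $c=u_g(x,\kappa r)$ and $\kappa r\le s\le r$. Integrate the derivative of $g$ along a ray from $\varrho$ to $s$, and average over $\varrho\in[\kappa r/2,\kappa r]$. With the Poincar\'e inequality on the small ball $B(x,\kappa r)$, this gives
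$$ \int|g(\exp_xs\omega)-c|\,\phi J(s,\omega)\,d\omega\le C\int_{B(x,\kappa r)}|\nabla g|+C\int_{B(x,s)}\phi|\nabla g|. $$
On $B(x,\kappa r)$, we have $r-\varrho\ge r/2$. Taking $\phi=1$ and integrating in $s$, we obtain \eqref{means}. The last display and \eqref{means} give \eqref{trace}.
\end{proof}

Now let $g\in C_c^\infty(X)$, and let $d:X\to[0,R]$ be $1$-Lipschitz with compact support. Put
\begin{equation} \label{defN}
G=\{d>0\},\qquad N(x)=\max_{0\le r\le d(x)}u_g(x,r),\qquad\ell(x)=\tfrac1{100}\min\{d(x),r_0\}.
\end{equation}
Then $N$ is Lipschitz and $B(x,d(x))\subset G$. A radius at which the maximum is attained is called \emph{optimal}.

\begin{lemma} \label{lemgrad}
Let $N$ and $d$ be differentiable at $x$, and let $r>0$ be optimal at $x$. Then
\begin{equation} \label{crude}
|\nabla N(x)|\le Cr^{-n}\int_{B(x,r)}|\nabla g|.
\end{equation}
If $d(x)<r_0$, then, with $\psi_y(x)=d(x)-\dist(x,y)$,
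\begin{equation} \label{fine}
|\nabla N(x)|\le Cr^{-n}\int_{B(x,d(x))}\Big(|\nabla\psi_y(x)|+\frac{\psi_y(x)}{d(x)}\Big)|\nabla g(y)|\,dy.
\end{equation}
\end{lemma}

\begin{proof}
Let $h=\dist(x,x')$ be small. The radius $r-h$ is allowed at $x'$, and $B(x,r-2h)\subset B(x',r-h)\subset B(x,r)$. Hence
$$ N(x)-N(x')\le Cr^{-n}\int_{B(x,r)\setminus B(x,r-2h)}|g-u_g(x,r)|, $$
and \eqref{crude} follows from \eqref{trace} with $\phi=1$.

Let $d(x)<r_0$. The function $x'\mapsto u_g(x',r+d(x')-d(x))$ touches $N$ from below at $x$. The gradient of $\dist(\cdot,y)$ at $x$ is $-\omega$. Differentiating the average, we get
$$ \nabla N(x)=\frac1{|B(x,r)|}\int\big(g(\exp_xr\omega)-u_g(x,r)\big)(\nabla d(x)+\omega)J(r,\omega)\,d\omega. $$
Now apply \eqref{trace} with $\phi(\omega)=|\nabla d(x)+\omega|=|\nabla\psi_y(x)|$, and note that $(r-\varrho)/r\le\psi_y(x)/d(x)$.
\end{proof}

\begin{proposition} \label{proplarge}
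Let $G_1$ be the set of $x\in G$ which have an optimal radius $r\ge\ell(x)/2$. Then $\int_{G_1}|\nabla N|\le C\int_G|\nabla g|$.
\end{proposition}

\begin{proof}
Where $d\ge r_0$, it suffices to use \eqref{crude} and Fubini's theorem. Where $d<r_0$, we use \eqref{fine} with $r\ge d/200$. We have to bound
$$ \int_{\{\psi_y>0,\ d<r_0\}}\Big(|\nabla\psi_y|+\frac{\psi_y}d\Big)d^{-n}\,dx $$
uniformly in $y\in G$. Pass to polar coordinates around $y$. Along each ray, $\psi_y$ is non-increasing and starts at $d(y)$. Since $|\nabla d|\le1$, we have $|\nabla\psi_y|^2\le-2\partial_\varrho\psi_y$. Where $\psi_y>0$, we also have
$$ d\ge\max\{\varrho,d(y)-\varrho\}\ge(\varrho+d(y))/3. $$
So the integral along a ray is at most
$$ C\int_{\{\psi_y>0\}}\bigg(\frac{(-\partial_\varrho\psi_y)^{1/2}}{\varrho+d(y)}+\frac{d(y)}{(\varrho+d(y))^2}\bigg)d\varrho\le C\big(d(y)^{1/2}d(y)^{-1/2}+1\big), $$
by the Cauchy-Schwarz inequality.
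\end{proof}

\section{Proof of Theorem \ref{thm}} \label{sec:thm}

\begin{lemma} \label{lemsmooth}
In the notation \eqref{defN}, we have $\int_G|\nabla N|\le C\int_G|\nabla g|$.
\end{lemma}

\begin{proof}
Cover $G$ by balls $B_i=B(x_i,\ell_i)$, $\ell_i=\ell(x_i)$, such that the balls $\frac15B_i$ are disjoint. As $\ell$ is $\frac1{100}$-Lipschitz, the balls $10B_i\subset G$ have bounded overlap. Let $c_i$ be the mean of $g$ on $10B_i$ and put $g_i=\varphi_i(g-c_i)$. Here $\varphi_i$ is a cutoff which equals $1$ on $3B_i$, is supported in $10B_i$ and satisfies $|\nabla\varphi_i|\le C/\ell_i$. By the Poincar\'e inequality, $\|\nabla g_i\|_1\le C\int_{10B_i}|\nabla g|$.

A point $x\in B_i\setminus G_1$ has an optimal radius less than $\ell(x)/2\le\ell_i$, and $d(x)\ge2\ell_i$. Hence
$$ N(x)=c_i+\max_{0\le r\le\lambda\ell_i}u_{g_i}(x,r)\qquad\text{for every }\lambda\in[1,2]. $$
By the choice of $r_0$, Proposition~\ref{propsmall} applies to $g_i$ after rescaling. It gives $\int_{B_i\setminus G_1}|\nabla N|\le C\int_{10B_i}|\nabla g|$. We sum over $i$ and add Proposition~\ref{proplarge}.
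\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
As $|D|f||\le|Df|$, we may assume that $f\ge0$. Extend $d$ by zero, fix $o\in X$ and put
$$ d_j=\big(\min\{d,j-\dist(\cdot,o)\}-1/j\big)^+,\qquad\Omega_j=\{d_j>0\}. $$
These functions are $1$-Lipschitz and increase to $d$, and $\overline{\Omega_j}$ is a compact subset of $\Omega$. By the Sobolev embedding, $f\in L^p_{\rm loc}(\Omega)$ for some $p>1$. For fixed $j$, mollification in charts gives non-negative $g_i\in C_c^\infty(X)$ such that $g_i\to f$ in $L^p(\Omega_j)$ and
\begin{equation} \label{approx}
\limsup_{i\to\infty}\int_H|\nabla g_i|\le C|Df|(H)\quad\text{for every compact }H\subset\overline{\Omega_j}.
\end{equation}
The volume is doubling at bounded radii. So $M_{d_j}g_i\to M_{d_j}f$ in $L^p(\Omega_j)$ by the maximal theorem. Lemma~\ref{lemsmooth} and lower semicontinuity give $\Var_{\Omega_j}M_{d_j}f\le C\Var_\Omega f$.

By the same approximation, \eqref{means} yields
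$$ M_df\le M_{d/2}f+Cd^{1-n}\Var_\Omega f, $$
and the right side is locally integrable in $\Omega$. Thus $M_{d_j}f$ increases to $M_df$ in $L^1_{\rm loc}(\Omega)$. One more use of lower semicontinuity proves the theorem.
\end{proof}

\begin{remark} \label{remhyp}
The theorem fails for $R=\infty$ in the hyperbolic space of dimension $n\ge2$. Let $f\ne0$ be smooth and supported in $B(o,1)$, and put $\varrho=\dist(\cdot,o)$. Then $Mf\ge ce^{-(n-1)\varrho}$, so $Mf\notin L^1$, and $Mf\to0$ at infinity. Since $(\sinh^{n-1})'\ge(n-1)\sinh^{n-1}$, integration along rays gives $\Var Mf\ge(n-1)\int Mf=\infty$.
\end{remark}

\section{Proof of Corollaries \ref{corsob} and \ref{cormain}} \label{sec:cor}

\begin{proof}[Proof of Corollary \ref{corsob}]
Let $H\subset\Omega$ be a compact null set, and let $H_\eps$ denote its open $\eps$-neighbourhood. Take $\eps$ so small that $\overline{H_{3\eps}}\subset\Omega$, and an open set $U$ with $H\subset U\subset H_\eps$. We use the notation of the last proof, with $j$ so large that $\overline{H_{3\eps}}\subset\Omega_j$. Put
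$$ d'=\min\{d_j,(3\eps-\dist(\cdot,H))^+\}. $$
At a point of $U$ where $M_{d_j}g_i$ has an optimal radius at most $\eps$, it agrees with $M_{d'}g_i$. We apply Lemma~\ref{lemsmooth} to $d'$, and \eqref{crude} at the other points of $U$. Letting $i\to\infty$ with the help of \eqref{approx}, and then $j\to\infty$, we obtain
$$ |DM_df|(U)\le C|Df|(\overline{H_{3\eps}})+C\eps^{-n}|U|\Var_\Omega f. $$
Let first $|U|\to0$ and then $\eps\to0$. We get $|DM_df|(H)\le C|Df|(H)=0$. So the measure $DM_df$ is absolutely continuous, and Theorem~\ref{thm} gives the inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cormain}]
(a) Take $\Omega=X$ and $d\equiv R$ greater than the diameter of $X$, so that $M_d=M$. Apply Theorem~\ref{thm} and Corollary~\ref{corsob}. Moreover, $\|Mf\|_1\le C\|f\|_p\le C(\|f\|_1+\Var f)$ for a suitable $p>1$.

(b) Take $d=\min\{R,\dist(\cdot,\R^n\setminus\Omega)\}$. A dilation reduces the estimate to $R=1$, so the constant depends only on $n$. On each bounded subset of $\Omega$, we have $M_df=M_\Omega f$ for all large $R$, and the assertions follow.
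\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} J.~M.~Aldaz and J.~P\'erez L\'azaro, \emph{Functions of bounded variation, the derivative of the one dimensional maximal function, and applications to inequalities}, Trans. Amer. Math. Soc. \textbf{359} (2007), 2443--2461.

\bibitem{Bu} S.~M.~Buckley, \emph{Is the maximal function of a Lipschitz function continuous?}, Ann. Acad. Sci. Fenn. Math. \textbf{24} (1999), 519--528.

\bibitem{CW} E.~Carneiro and J.~Weigt, \emph{On the variation and asymptotics of maximal functions}, arXiv:2610.18544.

\bibitem{CCM} F.~Chazal, D.~Cohen-Steiner and Q.~M\'erigot, \emph{Geometric inference for probability measures}, Found. Comput. Math. \textbf{11} (2011), 733--751.

\bibitem{Ei} J.~Eichhorn, \emph{The boundedness of connection coefficients and their derivatives}, Math. Nachr. \textbf{152} (1991), 145--158.

\bibitem{HO} P.~Haj\l asz and J.~Onninen, \emph{On boundedness of maximal functions in Sobolev spaces}, Ann. Acad. Sci. Fenn. Math. \textbf{29} (2004), 167--176.

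\bibitem{Ki} J.~Kinnunen, \emph{The Hardy-Littlewood maximal function of a Sobolev function}, Israel J. Math. \textbf{100} (1997), 117--124.

\bibitem{KL} J.~Kinnunen and P.~Lindqvist, \emph{The derivative of the maximal function}, J. Reine Angew. Math. \textbf{503} (1998), 161--167.

\bibitem{Ku} O.~Kurka, \emph{On the variation of the Hardy-Littlewood maximal function}, Ann. Acad. Sci. Fenn. Math. \textbf{40} (2015), 109--133.

\bibitem{Lo} Z.~Long, \emph{Endpoint gradient bounds for centered convex maximal operators and probability kernels}, arXiv:2610.35760.

\bibitem{OA} OpenAI, \emph{An endpoint gradient bound for the centered disk maximal operator}, preprint, September 2026, github.com/openai/math.

\bibitem{Ta} H.~Tanaka, \emph{A remark on the derivative of the one-dimensional Hardy-Littlewood maximal function}, Bull. Austral. Math. Soc. \textbf{65} (2002), 253--258.

\bibitem{We} J.~Weigt, \emph{The variation of the uncentered maximal operator with respect to cubes}, arXiv:2109.10747.

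\end{thebibliography}

\end{document}
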